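\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\setcounter{tocdepth}{1}

\title{Integral trace-zero forms associated to totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mantilla-Soler proved that the integral trace-zero form distinguishes a totally real cubic field of fundamental discriminant from every field whose discriminant is not divisible by $9$. We prove that in every degree this form distinguishes a totally real field of fundamental discriminant from all other number fields. This settles the octic conjecture of Mantilla-Soler and Rivera-Guaca. For large degree $n$ the discriminant can be far from fundamental: the same conclusion holds for every primitive totally real field whose discriminant has all its exponents at most $n^{1/5}/\log n$, and for every totally real field of cubefree discriminant. The last statement is false for fourth-power-free discriminants.
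\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalities}
Let $K$ be a number field with maximal order $O_K$ and discriminant $d_K$. The elements of $O_K$ of trace zero form a lattice $O_K^0$, which carries the quadratic form $q_K(x)=\tr_{K/\Q}(x^2)$.

\begin{defi}
We say that $K$ is \emph{determined by its trace-zero form} if every number field $L$ with $\langle O_L^0,q_L\rangle\cong\langle O_K^0,q_K\rangle$ is isomorphic to $K$.
\end{defi}

\begin{question}\label{Q}
Which totally real fields are determined by their trace-zero form?
\end{question}

Quadratic fields obviously are. For totally real cubic fields of fundamental discriminant, Mantilla-Soler \cite[Theorem A]{Man} obtained $L\cong K$ under the assumption $9\nmid d_L$. Our first result removes this assumption and the restriction on the degree.

\medskip
\noindent\textbf{Theorem A} (Theorem \ref{fundamental} below). \textit{Every totally real field of fundamental discriminant and degree $n\ge3$ is determined by its trace-zero form.}
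\medskip

The closest earlier result is due to Mantilla-Soler and Rivera-Guaca \cite{MR2}. They proved this when $(\Z/n\Z)^\times$ is cyclic and $\gcd(n,d_K)=1$. They also treated $n=4$ with $L$ tame, which had been conjectured in \cite{Man2}, and they conjectured the case $n=8$ with $L$ tame.

\subsection{Outline of the paper}

\subsubsection{Non-fundamental discriminants}
Some condition on $K$ is needed, as two families show. Recall that $K$ is \emph{primitive} if it has no subfields besides $\Q$ and $K$.
\begin{itemize}
\item[i)] Tame cyclic fields of odd prime degree $n$ and equal discriminant have isometric trace-zero forms (see \cite{BM}, and \cite[Chapter IV]{CP} for the full trace form). These fields are primitive, and $v_p(d_K)=n-1$ at each ramified prime.
\item[ii)] In each degree $3m$ with $m\ge5$ there are imprimitive totally real fields, with $v_p(d_K)\le3$ for all $p$, that are not determined by their trace-zero form (Proposition \ref{examples}).
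\end{itemize}

\subsubsection{Main results}
In large degree, a primitive field can fail to be determined only if some exponent in its discriminant is large.

\medskip
\noindent\textbf{Theorem B} (Theorem \ref{principal} below). \textit{There is an effective absolute constant $n_0$ such that every primitive totally real field $K$ of degree $n\ge n_0$ with}
\[
v_p(d_K)\le n^{1/5}/\log n\quad\textit{for all primes }p
\]
\textit{is determined by its trace-zero form.}

\medskip
\noindent\textbf{Theorem C} (Theorem \ref{cubefree} below). \textit{Let $j\ge2$. The statement ``in all sufficiently large degrees, every totally real field with $j$-th-power-free discriminant is determined by its trace-zero form'' is true if and only if $j\le3$.}
\medskip

In a totally real field the shortest nonzero vectors of $O_K$ are $\pm1$, so an isometry of full integral trace forms restricts to the trace-zero lattices. Our theorems therefore apply to the full trace form too. For that form, Mantilla-Soler and Rivera \cite{MR1} proved $K\cong L$ for totally real fields of fundamental discriminant or squarefree different. They also proved it for totally real $S_n$-fields whose ramification indices are at most $2$, or for which the part of the discriminant coming from $2$ and from primes with a larger index is at most $\sqrt n$. Theorem B puts no bound on the number or the size of such primes.

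From \cite{MR1} we take the idea of writing an isometry as an orthogonal matrix indexed by embeddings (their Casimir elements) and playing the denominators of its entries against their small size. Section 2 sets this up, and Section 3 constructs the family ii). Section 4 proves Theorem A by working with differences of entries, which avoids extending the isometry to $O_K$.

For Theorem B the denominators are too large for such a comparison. In Section 5 an interpolation determinant, in the spirit of Bombieri and Pila \cite{BP}, shows that all the columns of the matrix come from functions on one plane curve of small degree. In Section 6 we show that this is incompatible with the behaviour of the matrix at most ramified primes.

\section{Basic facts}

Except in Section 3, $K$ is totally real of degree $n\ge3$, we write $d=d_K$, and $\varphi:O_K^0\to O_L^0$ is an isometry. We write $\ip xy$ for the trace pairing. Setting $\varphi(1)=1$ extends $\varphi$ to an isometry $K\to L$, so $L$ is also totally real of degree $n$. Since $nO_K\subseteq\Z+O_K^0$, we have
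\begin{equation}\label{extend}
n\varphi(O_K)\subseteq O_L,\qquad n\varphi^{-1}(O_L)\subseteq O_K .
\end{equation}

\begin{lemma}\label{disc}
Write $\tr(O_K)=\nu_K\Z$. Then $\nu_K\mid n$, $\nu_K^n\mid d_K$ and $\det O_K^0=nd_K/\nu_K^2$. If $\nu_K=1$, then $d_L=\nu_L^2d$ and $\nu_L^{n-2}\mid d$. In particular $d_L=d$ if $v_p(d)\le n-3$ for all $p$.
\end{lemma}

\begin{proof}
The integer $\nu_K$ divides $\tr(1)$ and all entries of a Gram matrix of $O_K$. The orthogonal sum $\Z+O_K^0$ has index $n/\nu_K$ in $O_K$, which gives the determinant. The rest follows by comparing $K$ with $L$.
\end{proof}

Let $\Omega\subset\mathbb R$ be a finite Galois extension of $\Q$ generated by the conjugates of $K$ and $L$, and let $G=\Gal(\Omega/\Q)$. Let $X$ and $Y$ be the sets of embeddings of $K$ and $L$ in $\Omega$. We identify $K\otimes\Omega$ with $\Omega^X$ and $L\otimes\Omega$ with $\Omega^Y$. The standard bases $e_\sigma$ ($\sigma\in X$) and $e_\tau$ ($\tau\in Y$) are orthonormal. Put
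\[
c_{\sigma\tau}=\ip{\varphi e_\sigma}{e_\tau}.
\]
This is a real orthogonal matrix whose columns have sum $1$, and $g(c_{\sigma\tau})=c_{g\sigma,g\tau}$ for $g\in G$. A \emph{root} is a difference of two distinct standard basis vectors. For roots $r\in\Omega^X$ and $r'\in\Omega^Y$ put $w(r,r')=\ip{\varphi r}{r'}$.

Let $\p$ be a prime of $\Omega$ above $p$, and let $v=v_\p$ be its valuation, with $v(p)=1$. Let $R$ be the valuation ring of an algebraic closure of $\Omega_\p$, with maximal ideal $\m$. Put $\Lambda_K=O_K\otimes R\subseteq R^X$. Its vectors of trace zero form the lattice $\Lambda_K^0=O_K^0\otimes R$. The orbits of the inertia group of $\p$ on $X$ or $Y$ will be called \emph{blocks}, and an index is \emph{unramified} if its block is a singleton. We use the following standard facts, for $L$ as well as for $K$.

\begin{itemize}
\item We have $\Lambda_K=\bigoplus_B O_B$ over the blocks $B\subseteq X$. Here $O_B\subseteq R^B$ is obtained by base change from the integers of a totally ramified extension of $\Q_p^{\rm ur}$ of degree $|B|$. It is a local ring, and the coordinates of any one of its elements are congruent modulo $\m$.
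\item If $B=\{\sigma,\sigma'\}$, then $O_B=R(e_\sigma+e_{\sigma'})\oplus R\rho(e_\sigma-e_{\sigma'})$ for some nonzero $\rho\in R$. This holds for $p=2$ too, since one can complete the square in an Eisenstein polynomial.
\item Translating generators of the $O_B$ gives $\theta$ with $\Lambda_K=R[\theta]$. The valuation of the different at $\sigma$ is $\eps_\sigma=\sum_{\sigma'\ne\sigma}v(\theta_\sigma-\theta_{\sigma'})$, and $\sum_\sigma\eps_\sigma=v_p(d)$. The element $\prod_{\sigma'\neq\sigma}(\theta-\theta_{\sigma'})$ shows that $\alpha e_\sigma\in\Lambda_K$ whenever $v(\alpha)\ge\eps_\sigma$.
\item A block $B$ contributes at least $|B|-1$ to $v_p(d)$, with equality exactly when $p\nmid|B|$. So at most $2v_p(d)$ indices in $X$ are ramified.
\end{itemize}
Let $\mu(\p)$ be $\log p$ divided by the number of primes of $\Omega$ above $p$. The product formula reads
\begin{equation}\label{product}
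\sum_\p\mu(\p)v_\p(\alpha)=\frac1{|G|}\sum_{g\in G}\log|g\alpha|\qquad(\alpha\in\Omega^\times).
\end{equation}

\begin{lemma}\label{summand}
Let $\psi:\Gamma\to\Gamma'$ be an isometry of nondegenerate $R$-lattices, and let $Rx$ and $Rx'$ be nonzero orthogonal summands of $\Gamma$ and $\Gamma'$. Then $\ip{\psi x}{x'}/\sqrt{\ip xx\ip{x'}{x'}}\in R$.
\end{lemma}

\begin{proof}
The numerator is divisible by $\ip xx$ and by $\ip{x'}{x'}$.
\end{proof}

\begin{lemma}\label{denom}
The following hold, also with the roles of $K$ and $L$ exchanged.
\begin{itemize}
\item[(a)] $v(nc_{\sigma\tau})\ge-\min(\eps_\sigma,\eps_\tau)$. If $\tau$ is unramified, then $(nc_{\sigma\tau})_{\sigma\in X}\in\Lambda_K$.
\item[(b)] $v(c_{\sigma\tau}-c_{\sigma'\tau})\ge-\max(\eps_\sigma,\eps_{\sigma'})$.
\item[(c)] If $p\nmid2n$ and all blocks in $X$ and $Y$ have size at most $2$, then all $c_{\sigma\tau}$ lie in $R$.
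\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply \eqref{extend} to suitable multiples of $e_\sigma$ and $e_\tau$. For (b), note that $\alpha(e_\sigma-e_{\sigma'})\in\Lambda_K^0$ when $v(\alpha)\ge\max(\eps_\sigma,\eps_{\sigma'})$, and that $\varphi(\Lambda_K^0)\subseteq R^Y$. In (c) we have $\varphi(\Lambda_K)=\Lambda_L$. Both lattices have orthogonal bases whose normalized vectors are of the form $e_\sigma$ or $(e_\sigma\pm e_{\sigma'})/\sqrt2$. These are bases of $R^X$ and $R^Y$, so Lemma \ref{summand} applies.
\end{proof}

Let $N\subseteq G$ be the subgroup acting trivially on $Y$.

\begin{lemma}\label{galois}
Suppose that $n\ge5$, that $K\not\cong L$, and that the image of $G$ in $\mathrm{Sym}(X)$ contains $A_n$. If $n=6$, suppose also that some element of $G$ acts as a transposition on both $X$ and $Y$. Then the image of $N$ in $\mathrm{Sym}(X)$ contains $A_n$. Moreover, all the $w(r,r')$ are nonzero, and for fixed $r'$ the mean of $w(r,r')^2$ over $r$ is $4/(n-1)$.
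\end{lemma}

\begin{proof}
The image of $N$ is normal in that of $G$, so it contains $A_n$ or is trivial. If it is trivial, the group induced by $G$ on $Y$ surjects onto the one induced on $X$. It is then $A_n$ or $S_n$, and the surjection is an isomorphism. Under our hypotheses this isomorphism comes from a bijection $Y\to X$, so $K\cong L$, a contradiction.

The vector $y=\varphi^{-1}r'$ satisfies $\sum y_\sigma=0$ and $\sum y_\sigma^2=2$. Hence $\sum_{\sigma\ne\sigma'}(y_\sigma-y_{\sigma'})^2=4n$. The differences $y_\sigma-y_{\sigma'}$ are the $w(r,r')$, and they are conjugate under $N$, so none is zero.
\end{proof}

\section{Cyclic cubic extensions with isometric trace forms}

The following construction is a relative version of the cyclic cubic examples of \cite[Section 3]{Man}.

\begin{proposition}\label{examples}
For every $m\ge5$ there are non-isomorphic totally real fields $K,L$ of degree $3m$, with fourth-power-free discriminant, and an isometry $O_K\to O_L$ of trace forms that fixes $1$.
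\end{proposition}

\begin{proof}
By Kedlaya \cite{Ked} there is a totally real field $K_0$ of degree $m$, with Galois group $S_m$ and squarefree discriminant $d_0$. Let $K_1=K_0(\omega)$, where $\omega$ is a primitive cube root of unity. Choose distinct primes $p_1,p_2\nmid3d_0$ that split completely in the ray class field of $K_1$ modulo $9$. A prime of $K_1$ above $p_i$ then has a generator $\alpha_i\equiv1\pmod9$. Put $\gamma_i=\alpha_i/\bar\alpha_i$, and let
\[
x^3=\gamma_1\gamma_2,\qquad y^3=\gamma_1\gamma_2^2 .
\]
All conjugates of $x$ and $y$ have absolute value $1$. Let $K$ and $L$ be the maximal totally real subfields of the CM fields $K_1(x)$ and $K_1(y)$. They are cyclic cubic extensions of $K_0$. Define
\[
\varphi(b+ax+\bar ax^{-1})=b+ay+\bar ay^{-1}\qquad(b\in K_0,\ a\in K_1).
\]
The squares of both elements have relative trace $3b^2+6a\bar a$, so $\varphi$ is an isometry $K\to L$.

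Away from $3$, the element $b+ax+\bar ax^{-1}$ is integral exactly when $b$ and $ax$ are. This means that $b$ is integral and $a\in(\bar\alpha_1\bar\alpha_2)$, and the conditions for $y$ are the same. At a prime of $K_1$ above $3$, the binomial series gives cube roots $x_0\equiv y_0\equiv1\pmod3$ of $x^3$ and $y^3$. Integrality there means that $b+a\omega^jx_0+\bar a\omega^{-j}x_0^{-1}$ is integral for $j=0,1,2$. This forces $3a$ and $3\bar a$ to be integral, so we may replace $x_0$ by $y_0$, and conversely. Thus $\varphi(O_K)=O_L$.

Only the two primes below $\alpha_1,\alpha_2$ ramify in $K/K_0$, and they ramify tamely. So $d_K=d_0^3p_1^2p_2^2$. Finally, two distinct conjugates of $K_0$ generate a field of degree $m(m-1)>3m$, so an isomorphism $K\to L$ would be $K_0$-linear. By Kummer theory $\gamma_1\gamma_2^2$ would then equal $(\gamma_1\gamma_2)^{\pm1}$ up to cubes. The valuations at $\alpha_1$ and $\alpha_2$ rule this out.
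\end{proof}

\section{Fields with fundamental discriminant}

In this section $d$ is fundamental. We first recall the shape of the inertia groups (compare \cite{Kon}). If $p$ is odd and $v_p(d)=1$, there is one nontrivial block, of size $2$. If $p=2$ divides $d$, then $v_2(d)\le3$ and each nontrivial block contributes at least $2$. So there is one such block, of size $2$ or $3$. Size $3$ would make the inertia act by even permutations, whereas $2$ ramifies in $\Q(\sqrt d)$. Thus at every $p\mid d$ the inertia group acts on $X$ through a single transposition. Since inertia groups generate $G$, it acts on $X$ as $S_n$.

By Lemma \ref{disc} we have $\nu_K=1$, and $d_L=d$ except possibly when
\[
(n,\nu_L,d_L)=(3,3,9d)\quad\text{or}\quad(4,2,4d).
\]
In the first case $3\mid d$, and in the second $4\mid d$. At a prime $p\nmid d$, both $\Lambda_K^0$ and $\Lambda_L^0$ are the $R$-spans of the roots, so the $w(r,r')$ are integral there. At a prime dividing $d$, call a root \emph{mixed} if exactly one of its two indices is ramified.

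\begin{lemma}\label{mixed}
Suppose that the inertia group of $\p$ acts on each of $X$ and $Y$ through a single transposition. Then $2w(r,r')\in R$. If $r$ or $r'$ is not mixed, then $w(r,r')\in R$.
\end{lemma}

\begin{proof}
A root with no ramified index lies in $\Lambda_K^0$ or $\Lambda_L^0$, and then $w(r,r')\in R$. Let $\{1,2\}$ be the nontrivial block in $X$, and put $s=e_1-e_2$. The remaining roots in $\Omega^X$ are $\pm s$ and the mixed roots $\pm(z\pm s)/2$, where $z=e_1+e_2-2e_j\in\Lambda_K^0$. Define $s'$ and $z'$ in $\Omega^Y$ likewise.

Every $x\in\Lambda_K$ has $x_1\pm x_2\in2R$. So $s$ and $z$ pair into $2R$ with $\Lambda_K^0$, and similarly $s'$ and $z'$ with $\Lambda_L^0$. Hence $\ip{\varphi s}{z'}$, $\ip{\varphi z}{s'}$ and $\ip{\varphi z}{z'}$ lie in $2R$. Multiples of $s$ and $s'$ span orthogonal summands of $\Lambda_K^0$ and $\Lambda_L^0$, so $\ip{\varphi s}{s'}\in2R$ by Lemma \ref{summand}. The result follows by bilinearity.
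\end{proof}

\begin{theorem}\label{fundamental}
If $d$ is fundamental, then $K\cong L$.
\end{theorem}

\begin{proof}
\emph{The case $n\ge5$.} Here $d_L=d$. Suppose that $K\not\cong L$. An inertia group is not the union of two proper subgroups, so some element acts as a transposition on both $X$ and $Y$. Thus Lemma \ref{galois} applies, and
\[
\Pi=\prod_{r,r'}w(r,r')^2,
\]
with $r$ and $r'$ running over the roots up to sign, is a positive rational number.

Let $p\mid d$. For the $\binom{n-2}2$ roots $r'$ with no ramified index, $\varphi^{-1}r'$ lies in $R[\theta]$. Its discriminant $\prod_rw(r,r')^2$ is therefore divisible by $d$. There are $2(n-2)$ mixed roots on each side, so Lemma \ref{mixed} gives
\begin{equation}\label{lower}
\Pi\ge d^{\binom{n-2}2}\,2^{-8(n-2)^2}.
\end{equation}
If $n\ge7$, then $\binom n2>4(n-2)$. By Lemma \ref{galois} and the inequality of the means,
\[
\Pi\le(2/3)^{\binom n2^2}<2^{-\frac12\binom n2^2}<2^{-8(n-2)^2},
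\]
which contradicts \eqref{lower}. For $n=5,6$ we use Schur's inequality \cite{Sch}: real numbers $y_1,\dots,y_n$ with $\sum y_i^2\le2$ satisfy
\[
\prod_{i<j}(y_i-y_j)^2\le\binom n2^{-\binom n2}\prod_{j=1}^nj^j .
\]
The right side is less than $10^{-2}$ for $n=5$ and less than $10^{-5}$ for $n=6$. For $n=5$ we get $\Pi<10^{-20}<2^{-66}$, so \eqref{lower} gives $d<4$, which is impossible. For $n=6$ we get $\Pi<10^{-75}<2^{-128}$, which contradicts \eqref{lower}.

\smallskip
\emph{The case $n=4$.} Number $X$ and $Y$. In both trace-zero spaces take the orthonormal basis
\[
\eta_1=\tfrac12(1,1,-1,-1),\quad\eta_2=\tfrac12(1,-1,1,-1),\quad\eta_3=\tfrac12(1,-1,-1,1).
\]
In this basis $\pm S_4$ is the group of all signed permutation matrices. Put $V_{ij}=\ip{\varphi\eta_i}{\eta_j}$. The number $\Pi=\prod V_{ij}^2$ is rational and does not depend on the numbering. We claim that $2^{12}\Pi\in\Z$.

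At odd primes, $V$ is integral by Lemma \ref{denom}(c). Let $p=2$. If $d$ is odd, both trace-zero lattices are the root lattice $\Gamma$. The $R$-span of the $\eta_i$ is $\Gamma+2\Gamma^\vee$, so $V$ is again integral.

If $d$ is even, then for a suitable numbering $\Lambda_K^0$ has an orthogonal basis proportional to
\begin{equation}\label{basis}
(1,1,-1,-1),\qquad(1,-1,0,0),\qquad(0,0,1,-1),
\end{equation}
and it contains the last vector, which has norm $2$. The same holds for $L$ if $d_L=d$. If instead $\nu_L=2$, all blocks in $Y$ have even size. There cannot be a single block. Otherwise $\Lambda_L=R[\pi]$ with $\pi$ a root of an Eisenstein quartic, so $\tr(\pi^i)\in2R$ and $\tr(\pi^{2i})\in4R$ for all $i\ge0$, and all norms in $\Lambda_L$ would lie in $4R$. Hence there are two blocks of size $2$, and $\Lambda_L^0$ again has an orthogonal basis proportional to \eqref{basis}.

The normalized vectors \eqref{basis} are $\eta_1$ and $(\eta_2\pm\eta_3)/\sqrt2$. By Lemma \ref{summand}, $V_{11}$ is integral, the other four entries of the first row and column have valuation at least $-1/2$, and the remaining four have valuation at least $-1$. This proves the claim.

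As $V$ is real orthogonal, $\Pi\le3^{-9}<2^{-12}$. Hence $\Pi=0$. The group $G$ permutes the rows of $V$ transitively, up to signs and permutations of the columns, so all rows have the same number of zeros. This number is not $1$: two rows with their zeros in different columns would not be orthogonal, and no column vanishes. So $V$ is a signed permutation matrix. Therefore there are $\sigma,\tau$ with $\tau(\varphi x)=\pm\sigma(x)$ for all $x\in O_K^0$, and $\sigma K=\tau L$.

\smallskip
\emph{The case $n=3$.} The Lagrange resolvent $\xi(x)=x_1+\omega x_2+\omega^2x_3$ is a similarity from the real trace-zero plane to $\mathbb C$. Number $Y$ so that $\xi(\varphi x)=\zeta\xi(x)$ with $|\zeta|=1$. By Cardano's formulas, $\xi(x)^3$ and $\xi(\varphi x)^3$ lie in $\Q(\sqrt{-3d})$ for $x\in O_K^0$. So $\zeta^3$ is an element of norm $1$ of that field.

We show that it is a unit. If $d$ is even, then $2$ ramifies in $\Q(\sqrt{-3d})$, so $\zeta^3$ is a unit at $2$. At all other primes it suffices to see that $\zeta+\zeta^{-1}=w(r,r')$ is integral, where $r$ and $r'$ are both $(1,-1,0)$. This follows from Lemma \ref{mixed} and the remark before it, unless $p=3$ and $\nu_L=3$.

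In that case the forms on $\Lambda_K^0$ and $\Lambda_L^0$ are divisible by $3$, and their determinants have valuation $2$. The trace-zero vectors in $R^3$ with norm in $3R$ form the lattice spanned by $\sqrt3(1,-1,0)$ and $(1,1,-2)$, whose determinant also has valuation $2$. So it equals both $\Lambda_K^0$ and $\Lambda_L^0$. Thus $3w(r,r')=\ip{\varphi(\sqrt3r)}{\sqrt3r'}\in3R$, as required.

Minkowski's bound gives $d>12$, so the only units of $\Q(\sqrt{-3d})$ are $\pm1$. Hence $\zeta^6=1$, and on the trace-zero plane $\varphi$ is a permutation of coordinates up to sign. As before, $K\cong L$.
\end{proof}

The \emph{shape} of a totally real field $K$ is the similarity class of the orthogonal projection $\Gamma_K$ of $O_K$ to the trace-zero space. The next result was proved in \cite{MR2} when $(\Z/n\Z)^\times$ is cyclic.

\begin{cor}
Two totally real fields of fundamental discriminant and degree $n\ge3$ with the same shape are isomorphic.
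\end{cor}

\begin{proof}
The projections of $x,y\in O_K$ pair to $\tr(xy)-\tr(x)\tr(y)/n$, and $\det\Gamma_K=d_K/n$. A similarity $\Gamma_K\to\Gamma_L$ multiplies the form by a rational $\kappa>0$ with $\kappa^{n-1}=d_L/d_K$. For $p\mid n$ the least valuation of either pairing is $-v_p(n)$, so $v_p(\kappa)=0$. For $p\nmid n$, the exponents of fundamental discriminants allow $v_p(\kappa)\ne0$ only if $p=2$ and $n=3$. But then $d_L/d_K$ is a square, so it is $1$. Thus $\kappa=1$. Since $O_K^0=\{y\in\Gamma_K:\ip y{\Gamma_K}\subseteq\Z\}$, Theorem \ref{fundamental} applies.
\end{proof}

\section{Trace form and plane curves}

From here to the end of the proof of Theorem \ref{principal} we assume that $n$ is sufficiently large, that $K$ is primitive, that $K\not\cong L$, and that
\[
v_p(d)\le k:=n^{1/5}/\log n\quad\text{for all }p.
\]
All implied constants are absolute and effective. By Lemma \ref{disc}, $d_L=d$. Put $\lambda=(\log d)/n^2$.

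In a primitive group of degree $n$ not containing $A_n$, every non-identity element moves at least $(\sqrt n-1)/2$ points (Bochert and Babai; see \cite[\S\S5.3, 5.4]{DM}). Some inertia element acts nontrivially on $X$, and it moves at most $2k$ points. So Lemma \ref{galois} applies. In particular, $N$ is transitive on the subsets of $X$ of any given size, and $G$ is transitive on $X\times Y$. By transitivity of $G$ on $X$ and on $Y$, we also have:
\begin{equation}\label{rare}
\text{a given index is ramified at a proportion at most $2k/n$ of the primes above $p$.}
\end{equation}

\subsection{Sizes}
For $\alpha\in\Omega$ put
\[
h(\alpha)=\sum_\p\mu(\p)\max(0,-v_\p(\alpha))+\log\max\bigl(1,\max_{g}|g\alpha|\bigr).
\]
Let $\Phi$ be a nonzero integer polynomial of degree at most $D_i$ in its $i$-th variable, and let $\|\Phi\|$ be the sum of the absolute values of its coefficients. Then
\begin{equation}\label{size}
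h(\Phi(\alpha_1,\alpha_2,\dots))\le\sum_iD_ih(\alpha_i)+\log\|\Phi\|.
\end{equation}
By \eqref{product},
\begin{equation}\label{zeros}
\sum_\p\mu(\p)\max(0,v_\p(\alpha))\le h(\alpha)\qquad(\alpha\ne0).
\end{equation}
Put $a_{\sigma\tau}=nc_{\sigma\tau}$.

\begin{lemma}\label{entries}
We have $\log n\ll k\lambda$ and $h(a_{\sigma\tau})\ll k\lambda$.
\end{lemma}

\begin{proof}
At each $\p$ we have $\sum_{\sigma,\tau}\min(\eps_\sigma,\eps_\tau)\le2kv_p(d)$. By transitivity on $X\times Y$ it follows that
\[
\sum_\p\mu(\p)\min(\eps_\sigma,\eps_\tau)\le2k\lambda\quad\text{for all }\sigma,\tau.
\]
Let $w=w(e_\sigma-e_{\sigma'},e_\tau-e_{\tau'})$. Applying Lemma \ref{denom}(b) on both sides, we see that $-v(w)$ is at most the largest of the four numbers $\min(\eps_i,\eps_j)$ with $i\in\{\sigma,\sigma'\}$ and $j\in\{\tau,\tau'\}$. By Lemma \ref{galois}, $w\ne0$ and its conjugates have mean square $4/(n-1)$. So \eqref{product} gives $-8k\lambda\le\frac12\log\frac4{n-1}$, which is the first assertion. The second follows from Lemma \ref{denom}(a) and $|a_{\sigma\tau}|\le n$.
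\end{proof}

\subsection{A curve through the columns}
Let $F$ be the fixed field of $N$. Then $M=K\otimes F\subseteq\Omega^X$ is a field of degree $n$ over $F$, with no intermediate fields. The columns
\[
u_\tau=(a_{\sigma\tau})_{\sigma\in X}=n\varphi^{-1}(e_\tau)
\]
lie in $M$ and span it. Fix $\tau_1$ such that $t=u_{\tau_1}\notin F$, so that $M=F(t)$. Call $z\in M$ \emph{short} if it is a combination of at most $\log_2n$ columns with integer coefficients in $[0,n]$. By Lemma \ref{entries} and \eqref{size}, the coordinates of a short element satisfy
\begin{equation}\label{short}
h(z_\sigma)\ll k\lambda\log n=n^{1/5}\lambda .
\end{equation}

\begin{lemma}\label{interpolation}
There is an absolute constant $C$ such that, with $D=\lceil Cn^{1/5}\rceil$, every short $z$ satisfies $f_z(t,z)=0$ for some irreducible $f_z\in F[T,Z]$ of total degree at most $D$.
\end{lemma}

\begin{proof}
Suppose that the $m=\binom{D+2}2$ monomials $t^iz^j$ with $i+j\le D$ are independent over $F$. For $S\subseteq X$ of size $m$, let $\Delta_S=\det(t_\sigma^iz_\sigma^j)$, with rows indexed by $\sigma\in S$. Some $\Delta_S$ is nonzero. They are conjugate under $N$ up to sign, so all are nonzero.

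Consider the primes $\p$ at which $\tau_1$ and the indices of the columns occurring in $z$ are unramified. By \eqref{rare} they include at least half of the primes above each $p$. At such a prime $t,z\in R[\theta]$, so $\Delta_S$ is divisible by the Vandermonde determinant of $(\theta_\sigma)_{\sigma\in S}$. The mean of $v(\Delta_S)$ over $S$ is therefore at least $\binom m2v_p(d)/(n(n-1))$. By \eqref{zeros}, the mean of $h(\Delta_S)$ is at least $\frac12\binom m2\lambda$.

On the other hand, \eqref{size}, \eqref{short} and Lemma \ref{entries} give $h(\Delta_S)\ll mDn^{1/5}\lambda$. Hence $m\ll Dn^{1/5}$, that is, $D\ll n^{1/5}$. This is false if $C$ is large. So there is a relation, and we take an irreducible factor of it that vanishes at $(t,z)$.
\end{proof}

Fix $C$, so that $D\asymp n^{1/5}$. The point $(t,z)$ has $n$ distinct conjugates over $F$. By B\'ezout's theorem,
\begin{equation}\label{bezout}
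\text{$f_z$ divides every polynomial over $F$ of degree less than $n/D$ that vanishes at $(t,z)$.}
\end{equation}
Since $t$ has degree $n>D$, the polynomial $f_z$ involves $Z$. Then \eqref{bezout} shows that $\partial_Zf_z(t,z)\ne0$. Put $\tilde t=t+s\in M[[s]]$, which is transcendental over $F$. By Hensel's lemma there is a unique $\tilde z\in M[[s]]$ with constant term $z$ and $f_z(\tilde t,\tilde z)=0$. It has degree at most $D$ over $F(\tilde t)$.

\begin{lemma}\label{curve}
There is a short $z$ such that $\tilde u_\tau\in F(\tilde t,\tilde z)$ for all $\tau\in Y$.
\end{lemma}

\begin{proof}
Start with $z=0$. Suppose that $\tilde u\notin F(\tilde t,\tilde z)$ for some column $u$. The usual proof of the primitive element theorem gives an integer $1\le m\le D^2+1$ with $F(\tilde t,\tilde z+m\tilde u)=F(\tilde t,\tilde z,\tilde u)$. The resultant in $V$ of $f_z(T,Z-mV)$ and $f_u(T,V)$ is nonzero, has degree at most $2D^2<n/D$, and vanishes at $(\tilde t,\tilde z+m\tilde u)$. An irreducible factor vanishing there also vanishes at $(t,z+mu)$.

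Provided that $z+mu$ is short, \eqref{bezout} shows that this factor is $f_{z+mu}$, up to a scalar. So the lift of $z+mu$ is $\tilde z+m\tilde u$. We replace $z$ by $z+mu$ and repeat. Each step uses a new column and at least doubles the degree $[F(\tilde t,\tilde z):F(\tilde t)]$, which stays at most $D$. Thus all the elements that occur are short, and the process stops after at most $\log_2D$ steps.
\end{proof}

Fix such a $z$, and put $f=f_z$ and $E=\partial_Zf(t,z)\in M^\times$. Let $W\subseteq M$ be the $F$-span of the $t^iz^j$ with $i\le3D$ and $j\le D$. What matters in the next lemma is that $E$ and $W$ do not depend on $\tau$.

\begin{lemma}\label{identity}
For each $\tau\in Y$ there are $P,Q\in W$ with $Pu_\tau\in W$ and $P+Qu_\tau=E$.
\end{lemma}

\begin{proof}
Put $u=u_\tau$ and $\mathcal F=F(\tilde t,\tilde z)$. For $b\ge0$, let $\mathcal L(b)$ be the space of $y\in\mathcal F$ such that $|y|\le\max(1,|\tilde t|)^b$ for every absolute value of $\mathcal F$ that is trivial on $F$. Then $\mathcal L(b)\mathcal L(b')\subseteq\mathcal L(b+b')$. The trace to $F(\tilde t)$ of an element of $\mathcal L(b)$ is a polynomial in $\tilde t$ of degree at most $b$. Write
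\[
f_u(\tilde t,V)=\sum_jU_jV^j=(V-\tilde u)\sum_j\beta_jV^j,\qquad f(\tilde t,Z)=(Z-\tilde z)\sum_j\gamma_jZ^j .
\]
By Gauss's lemma at each absolute value, the $\beta_j$ and $\gamma_j$ lie in $\mathcal L(D)$. As $U_j=\beta_{j-1}-\tilde u\beta_j$, with $\beta_{-1}=0$, so do the $\tilde u\beta_j$.

The $U_j\in F[\tilde t]$ have degree at most $D$, and they have no common factor because $f_u$ is irreducible. So $\sum U_j^*U_j=1$ for some $U_j^*\in F[\tilde t]$ of degree at most $D$. Put $P'=\sum U_j^*\beta_{j-1}$ and $Q'=-\sum U_j^*\beta_j$. Then
\[
P'+Q'\tilde u=1,\qquad P',\ Q',\ P'\tilde u\in\mathcal L(2D).
\]
For $y\in\mathcal F$, Lagrange interpolation gives
\[
y\,\partial_Zf(\tilde t,\tilde z)=\sum_j\tr_{\mathcal F/F(\tilde t)}(y\gamma_j)\,\tilde z^j .
\]
If $y\in\mathcal L(2D)$, these traces are polynomials in $\tilde t$ of degree at most $3D$. Multiply $P'$, $Q'$ and $P'\tilde u$ by $\partial_Zf(\tilde t,\tilde z)$ and set $s=0$.
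\end{proof}

\section{From plane curves to isomorphisms of fields}

We first show that an identity like that of Lemma \ref{identity} cannot hold integrally along a ramified block.

\begin{lemma}\label{obstruction}
Suppose that $p$ divides neither $n$ nor the size of any block at $\p$. Let $B'\subseteq Y$ be a block with $|B'|>1$. Put $\mathcal S=\Lambda_K\otimes_RO_{B'}\subseteq R^{X\times B'}$, and regard $a=(a_{\sigma\tau})$ as a function on $X\times B'$. Then there are no $P,Q\in\mathcal S$ with $Pa\in\mathcal S$ and $P+Qa\in\mathcal S^\times$.
\end{lemma}

\begin{proof}
Suppose that there are, so that also $Qa\in\mathcal S$. Fix a block $B\subseteq X$, and restrict all functions to $B\times B'$. The ring $\mathcal S_B=O_B\otimes O_{B'}$ is local, so one of $P$ and $Qa$ is a unit in it. We claim that $a\in\mathcal S_B$. This is clear if $P$ is a unit. Otherwise $b=Q/(Qa)\in\mathcal S_B$ satisfies $ab=1$, and it suffices to show that $b$ is a unit.

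If it is not, then $b$ is a sum of tensors $x\otimes y$ with $x\in O_B$ and $y\in O_{B'}$, in each of which one factor has all its coordinates in $\m$. Since $p\nmid n$, the vectors $\varphi x$ and $\varphi^{-1}y$ have coordinates in $R$. Therefore
\[
\sum_{B\times B'}x_\sigma y_\tau a_{\sigma\tau}=n\ip{\varphi x}y=n\ip x{\varphi^{-1}y}\in\m .
\]
It follows that $|B||B'|=\sum_{B\times B'}a_{\sigma\tau}b_{\sigma\tau}\in\m$, contrary to hypothesis. This proves the claim.

Hence $a\in\mathcal S$. Evaluating at $\tau\in B'$ gives $n\varphi^{-1}(e_\tau)\in\Lambda_K$, and so $e_\tau\in\Lambda_L$. But the coordinates of $e_\tau$ on $B'$ are not congruent modulo $\m$.
\end{proof}

\begin{theorem}\label{principal}
There is an effective absolute constant $n_0$ such that, if $K$ is primitive, $n\ge n_0$ and $v_p(d)\le n^{1/5}/\log n$ for all $p$, then $K\cong L$.
\end{theorem}

\begin{proof}
Suppose not, and keep the notation of Section 5. We construct nonzero numbers of small size whose product is divisible by most ramified primes.

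\emph{Step 1: the numbers.} By \eqref{bezout}, the coefficient vector of $f$ spans the kernel of the matrix $(t_\sigma^iz_\sigma^j)$, where $\sigma\in X$ and $i+j\le\deg f$. Choose a maximal independent set of rows. After multiplying $f$ and $E$ by an element of $\Omega^\times$, we may assume that the coefficients of $f$ are the signed maximal minors of these rows. The coordinates $E_\sigma$ of $E$ are all nonzero.

For $\tau\in Y$ consider the linear system
\[
P(t_\sigma,z_\sigma)\,a_{\sigma\tau}-P_1(t_\sigma,z_\sigma)=0,\qquad P(t_\sigma,z_\sigma)+Q(t_\sigma,z_\sigma)\,a_{\sigma\tau}=E_\sigma\qquad(\sigma\in X).
\]
The unknowns are the $O(D^2)$ coefficients of polynomials $P,P_1,Q$ of degree at most $3D$ in $T$ and at most $D$ in $Z$. By Lemma \ref{identity} the system has a solution over $\Omega$. Let $\Delta_\tau$ be a nonzero minor of maximal size of its coefficient matrix.

The group $N$ permutes the rows of this matrix as it permutes $X$. So we may choose all the $\Delta_\tau$ to involve only indices $\sigma$ from one set $I\subseteq X$ of size $O(D^2)$. We enlarge $I$ to contain the rows used to normalize $f$.

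Each $E_\sigma$ and each $\Delta_\tau$ is a determinant of order $O(D^2)$. Each of its rows has degree $O(D)$ in at most three of the numbers $t_{\sigma'},z_{\sigma'},a_{\sigma'\tau}$. By \eqref{size}, \eqref{short} and Lemma \ref{entries},
\begin{equation}\label{small}
h(E_\sigma),\ h(\Delta_\tau)\ll D^4\lambda .
\end{equation}

\emph{Step 2: the primes.} Let $J\subseteq Y$ consist of $\tau_1$ and the indices of the columns occurring in $z$. Call $\p$ \emph{good} if $p\mid d$, $p\nmid n$, $p>k+1$, and all indices in $I$ and $J$ are unramified at $\p$. Blocks have size at most $k+1$, so Lemma \ref{obstruction} applies at good primes.

By \eqref{rare}, the last condition excludes a proportion $O(kD^2/n)=o(1)$ of the primes above each $p$. The primes dividing $n$ or at most $k+1$ have total weight $O(k\log n)$. Moreover $\sum_{p\mid d}\log p\ge n^2\lambda/k$, and this is $\gg n^2(\log n)/k^2$ by Lemma \ref{entries}. Hence
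\begin{equation}\label{good}
\sum_{\p\text{ good}}\mu(\p)\gg n^2\lambda/k .
\end{equation}

\emph{Step 3: divisibility.} We claim that at every good prime
\begin{equation}\label{claim}
\sum_{\sigma\in X}v(E_\sigma)+\sum_{\tau\in Y}v(\Delta_\tau)\ge1 .
\end{equation}
By Lemma \ref{denom}(a) we have $t,z\in\Lambda_K$, hence $E\in\Lambda_K$, and all $\Delta_\tau$ lie in $R$. The inertia group fixes $I$ and $J$ pointwise. So $E_\sigma$ is fixed by the stabilizer of $\sigma$ in the inertia group, and $v(E_\sigma)\in|B|^{-1}\Z$, where $B$ is the block of $\sigma$. The same holds for $\Delta_\tau$ and the block of $\tau$.

Suppose that \eqref{claim} fails. Then every block of $X$ contains a $\sigma$ with $E_\sigma$ a unit, so $E\in\Lambda_K^\times$. Likewise every block of $Y$ contains a $\tau$ with $\Delta_\tau$ a unit. Take such a $\tau$ in a block $B'$ with $|B'|>1$, which exists because $p\mid d_L$.

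For $\tau'\in B'$, choose $g$ in the inertia group with $g\tau=\tau'$. It carries the coefficient matrix for $\tau$ to the one for $\tau'$, permuting the rows but fixing those indexed by $I$. So in the system for $\tau'$, the minor in the same position as $\Delta_\tau$ is a unit and is a nonzero minor of maximal size. That system is solvable, so Cramer's rule for this minor, with the other unknowns set to zero, gives a solution of the whole system.

Regard this solution as a function of $\tau'\in B'$. For $\sigma\in I$ the function $\tau'\mapsto a_{\sigma\tau'}$ lies in $O_{B'}$ by Lemma \ref{denom}(a), while $t_\sigma,z_\sigma,E_\sigma$ are constants in $R$. The denominator in Cramer's rule is a unit of $O_{B'}$. So the coefficients of $P,P_1,Q$ lie in $O_{B'}$. Evaluating at $(t,z)$ gives $P,P_1,Q\in\mathcal S$ with $Pa=P_1$ and $P+Qa=E\in\mathcal S^\times$. This contradicts Lemma \ref{obstruction} and proves \eqref{claim}.

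Combining \eqref{good}, \eqref{claim}, \eqref{zeros} and \eqref{small}, we get $n^2\lambda/k\ll nD^4\lambda$. This says that $n^{9/5}\log n\ll n^{9/5}$, which is false for large $n$.
\end{proof}

\begin{theorem}\label{cubefree}
If $d$ is cubefree and $n$ is sufficiently large, then $K\cong L$. For fourth-power-free $d$ this fails in every degree $3m$ with $m\ge5$.
\end{theorem}

\begin{proof}
The second assertion is Proposition \ref{examples}. For the first, $d_L=d$ by Lemma \ref{disc}, so by Theorem \ref{principal} we may assume that neither field is primitive. If $\Q\subsetneq K_0\subsetneq K$, then $d$ is $d_{K_0}^{[K:K_0]}$ times the norm of the relative discriminant. So $[K:K_0]=2$, and $d_{K_0}$ is squarefree and prime to that norm. Hence all ramification indices of $K$ are at most $2$, and the same holds for $L$.

Let $b=c_{\sigma\tau}-c_{\sigma'\tau}$ be nonzero. By Lemma \ref{denom}(c), it is integral at all $p\nmid2n$. For every $p$ we have $\sum_{\p\mid p}\mu(\p)\eps_\sigma=v_p(d)(\log p)/n\le2(\log p)/n$. So Lemma \ref{denom}(b) gives $\sum_\p\mu(\p)v(b)\ge-4\log(2n)/n$. By \eqref{product}, the conjugates of $b$ have mean square at least $(2n)^{-8/n}$.

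For each $\tau$ we have $\sum_{\sigma,\sigma'}(c_{\sigma\tau}-c_{\sigma'\tau})^2=2(n-1)$, so no column is constant. Summing over the $G$-orbits of triples $(\sigma,\sigma',\tau)$, and using transitivity on $Y$, we find that each column has at most
\[
2(n-1)(2n)^{8/n}<4(n-2)
\]
ordered pairs of unequal entries. A nonconstant column has at least $4(n-2)$ such pairs unless exactly $n-1$ of its entries are equal. Sending $\tau$ to the position of the exceptional entry is therefore a $G$-equivariant map $Y\to X$. It is bijective, as $X$ is transitive and $|X|=|Y|$. Hence $K\cong L$.
\end{proof}

\subsection{Observations}
Theorem A needs no side condition, and the exponent in Theorem C is optimal. Theorem B, however, leaves Question \ref{Q} only partly answered for primitive fields. The cyclic fields of prime degree show that its bound cannot be raised to $n-1$, and we do not know the true threshold between $n^{1/5}/\log n$ and $n-1$. Nor have we found the least degree from which cubefree discriminants suffice. It exceeds $3$, again because of cyclic fields.

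\end{document}
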